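# Multiplicity-free and stratifiable diagonal groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

All groups are finite. A transitive permutation group on a set $\Omega$ is

- **generously transitive** if all its orbitals are self-paired;
- **multiplicity-free** if $\mathbb C\Omega$ is multiplicity-free;
- **stratifiable** if the real symmetric matrices in its centraliser algebra commute, or equivalently if $\mathbb R\Omega$ is multiplicity-free.

Each property implies the next. The second says that the group and a point stabiliser form a Gelfand pair. The third says that the symmetrised orbitals form an association scheme.

Let $\Delta$ be the diagonal subgroup of $T^n$. The **diagonal group** $D_n(T)$ is the permutation group induced by $T^n\rtimes(\operatorname{Aut}T\times S_n)$ on $T^n/\Delta$. For $T$ non-abelian simple, its primitive subgroups containing $T^n$ form the diagonal class of the O'Nan–Scott theorem. We ask which diagonal groups have the three properties above. For $n=2$, and for abelian $T$, they are all multiplicity-free.

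**Previous results.** The best general results I know are due to Alejandro, Bailey and Cameron [ABC]. For non-abelian $T$, they prove that $D_n(T)$ is not stratifiable if $n\ge10$ and not generously transitive if $n\geq 9$. They also prove that $D_8(T)$ is generously transitive exactly when $T\cong Q_8$.

Aker and Can [AC] asked when $(T\wr S_n,\Delta\times S_n)$ is a Gelfand pair. For non-abelian $T$, Benson and Ratcliff [BR] showed that this holds exactly for $n<N(T)$, where the *cracking point* satisfies $3\le N(T)\le|T|$. They found $N=6$ for dihedral groups of order twice an odd prime. The bound of [ABC] implies $N(T)\le10$. Pearson, Romanov and Soller [PRS] computed $N$ for the symmetric groups.

Baddeley [Ba] studied multiplicity-free and generously transitive primitive groups. I have not been able to consult that paper, and the corresponding parts of Theorem A may overlap with it. The claim of novelty concerns the stratifiable classification in Theorem A, and Theorems B and C.

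**Theorem A.** *Let $T$ be non-abelian simple, let $n\ge3$, and let $T^n\le G\le D_n(T)$. Put $X=G/T^n\le\operatorname{Out}T\times S_n$. Each of the three properties holds for $G$ if and only if*
$$n=3,\qquad T\cong A_5\text{ or }A_6,\qquad \operatorname{Out}T\le X .$$

Thus exactly four primitive groups of diagonal type with at least three factors are stratifiable. Two have degree $60^2$ and two have degree $360^2$.

**Theorem B.** *Let $T$ be non-abelian.*

1. *If $T$ is non-solvable, $n\ge3$ and $D_n(T)$ is stratifiable, then $n=3$ and every non-abelian composition factor of $T$ is $A_5$ or $A_6$.*
2. *For $n\ge6$, each of the three properties holds for $D_n(T)$ if and only if either $n\le7$ and $T\cong Q_8\times C_2^m$ for some $m\ge0$, or $n=8$ and $T\cong Q_8$.*

**Theorem C.** *Let $T$ be non-abelian. Then $N(T)\le6$. Moreover:*

1. *$N(T)=6$ if and only if $T=A\rtimes C_2$, where $A$ is abelian of odd order and $C_2$ inverts $A$.*
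2. *$N(T)=5$ if and only if $T\cong C_3\rtimes C_4$.*
3. *$N(T)=3$ whenever $T$ is non-solvable.*

Theorem C answers the Aker–Can question for every $n\ge4$. Part 3 contains the theorem of Kazarin and Chankov [KC] that simply reducible groups are solvable. We do not list the non-simple $T$ for which $D_n(T)$ is stratifiable with $3\le n\le5$, nor the solvable $T$ with $N(T)=3$.

The method comes from Can, She and Speyer [CSS, §3 and §6.2]. When the base group is transitive, Mackey's formula has only one double coset. Multiplicities can then be computed inside the stabiliser of one character of the base group; see also [BR]. We enlarge this stabiliser by automorphisms of $T$ and by complex conjugation, the latter as in Wigner's theory of corepresentations.

Theorem A, and hence the treatment of non-solvable groups, uses the classification of finite simple groups. Unattributed data on individual simple groups are from the Atlas [At].

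## 2. The criterion

Let $\operatorname{Inn}T\le Y\le\operatorname{Aut}T\times S_n$, put $X=Y/\operatorname{Inn}T$, and let $G=T^n\rtimes Y$ act on $T^n/\Delta$. For a tuple $\theta=(V_1,\dots,V_n)$ of irreducible unitary $T$-modules, put
$$V_\theta=V_1\otimes\dots\otimes V_n,\qquad M_\theta=V_\theta^{\Delta},\qquad g(\theta)=\dim M_\theta .$$
Let $X_\theta$ be the stabiliser in $X$ of the isomorphism class of $\theta$.

An **intertwiner** is a linear or antilinear bijection $\rho$ of $V_\theta$ such that, for some $y\in Y$, we have $\rho x\rho^{-1}=y(x)$ on $V_\theta$ for all $x\in T^n$. By Schur's lemma, $y$ determines at most one intertwiner of each kind, up to scalars. Intertwiners preserve $M_\theta$ and are scalar multiples of isometries. Call $\theta$ **bad** if infinitely many subspaces of $M_\theta$ are invariant under all intertwiners.

**Lemma 1.** *$G$ is multiplicity-free if and only if every $M_\theta$ is multiplicity-free under the linear intertwiners. $G$ is stratifiable if and only if no tuple is bad. In the latter case,*
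$$g(\theta)\le2|X_\theta|\quad\text{for all }\theta.\tag{1}$$

*Proof.* Let $e$ be the averaging idempotent of $\Delta$. The centraliser algebra of $T^n$ is anti-isomorphic to
$$e\,\mathbb C[T^n]\,e=\bigoplus_\theta\operatorname{End}(M_\theta).$$
Let $c$ conjugate the coefficients in $\mathbb C[T^n]$. The complex centraliser algebra of $G$ corresponds to the $Y$-fixed part, and the real one to the $(Y\times\langle c\rangle)$-fixed part. These groups permute the summands, and the stabiliser of a summand acts on it through conjugation by intertwiners. Hence each centraliser algebra is a product, over orbits of tuples, of commutants in $\operatorname{End}(M_\theta)$. In the complex case we take the commutant of the linear intertwiners, and in the real case that of all intertwiners.

A semisimple module over a real algebra is multiplicity-free exactly when its endomorphism algebra is a product of division algebras. This in turn holds exactly when it has finitely many submodules. Non-zero complex scalars are intertwiners, so submodules of $M_\theta$ are complex subspaces. The first two assertions follow.

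A multiplicity-free semisimple module is cyclic. The linear intertwiners of inner automorphisms act as scalars on $M_\theta$. So, up to scalars, the intertwiners induce at most $2|X_\theta|$ maps on $M_\theta$. This gives (1). ∎

We will use the following test repeatedly.

> **Two-vector test.** Let $v,w\in M_\theta$ be independent. If each intertwiner multiplies $v$ and $w$ by a common scalar, then $\theta$ is bad.

Indeed, all lines $\mathbb C(v+tw)$ with $t\in\mathbb R$ are then invariant. The test applies whenever the linear intertwiners act as scalars on a subspace of dimension at least 2 that is preserved by an antilinear intertwiner $J$ with $J^2=1$: take $v,w$ fixed by $J$.

**Lemma 2.** *If $D_n(T)$ is stratifiable, then so are $D_{n-1}(T)$ and $D_n(S)$ for every non-abelian composition factor $S$ of $T$.*

*Proof.* Append the trivial module to an $(n-1)$-tuple. This does not change $M_\theta$. The new stabiliser is generated by the old one and by permutations of the trivial entries, which act trivially. So bad tuples stay bad.

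Stratifiability passes to overgroups and to quotient actions. It also passes to the action of a block stabiliser on its block, since invariant matrices on the block extend to invariant block-diagonal matrices.

Choose characteristic subgroups $L<K$ of $T$ with $K/L\cong S^m$. Pass to the quotient action given by $T/L$, and then to the orbit of $(K/L)^n$ containing the base point. This orbit is a block, and its stabiliser induces a subgroup of $D_n(S^m)$. Since $D_n(S^m)\le D_n(S)\wr S_m$ in product action, this wreath product is stratifiable.

Finally, the map $B\mapsto\sum_i 1\otimes\dots\otimes B\otimes\dots\otimes1$ sends the centraliser algebra of $D_n(S)$ injectively into that of the wreath product. It preserves symmetry and commutators. So $D_n(S)$ is stratifiable. ∎

## 3. Proof of Theorem A

Let $T$ be non-abelian simple, with $k$ conjugacy classes, and put $o=|\operatorname{Out}T|$. We often name characters by their degrees.

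A character of $\ell$-defect zero vanishes on elements of order divisible by $\ell$. So if the degrees in $\theta=(\chi_1,\dots,\chi_n)$ have least common multiple $|T|$, then $\prod\chi_i$ vanishes off the identity, and
$$g(\theta)=\chi_1(1)\cdots\chi_n(1)/|T|.\tag{2}$$

In §3.1–3.3 we assume that $D_3(T)$ is stratifiable and show that $T\cong A_5$ or $A_6$.

### 3.1 Groups other than $L_2(q)$, $L_3(q)$ and $U_3(q)$

By (1), $g(\theta)$ is at most $2o$, $4o$ or $12o$ according as $\theta$ has three, two or one distinct entries. The sum $\sum_\theta g(\theta)^2$ counts the double cosets of $\Delta$ in $T^3$, so it is at least $|T|$. Hence
$$|T|\le4o^2\big(k(k-1)(k-2)+12k(k-1)+36k\big)<4o^2(k+3)^3.\tag{3}$$
For any irreducible character $\chi$ we also have
$$\chi(1)^4/|T|\le\langle\chi^2,\chi^2\rangle=\sum_\psi g(\chi,\chi,\psi)^2\le16o^2(k+8).\tag{4}$$

Formula (2) excludes the following groups, because $g>2o$ in each row. For $Sp_4(8)$ see [En].

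| $T$ | degrees | $g$ | $o$ |
|---|---|---|---|
| $A_8\cong L_4(2)$ | 45, 64, 70 | 10 | 2 |
| $M_{11}$ | 16, 45, 55 | 5 | 1 |
| $U_4(2)\cong PSp_4(3)$ | 60, 64, 81 | 12 | 2 |
| $L_4(3)$ | 640, 729, 1040 | 80 | 4 |
| $U_4(3)$ | 640, 729, 896 | 128 | 8 |
| $Sp_4(4)$ | 225, 255, 256 | 15 | 4 |
| $Sp_4(8)$ | 3969, 4095, 4096 | 63 | 6 |
| ${}^2B_2(8)$ | 64, 65, 91 | 13 | 3 |

**Alternating groups.** For $A_7$, the character table gives
$$g(15,21,35)=\tfrac{11025}{2520}+\tfrac1{24}+\tfrac9{36}+\tfrac14+\tfrac1{12}=5>2o.$$
The group $A_9$ has $k=18$ and violates (3). For $m\geq10$, the class number of $A_m$ is at most the partition number $p(m)$ [FG, §2]. Since $p(10)=42$ and $p(m+1)\le2p(m)$, inequality (3) fails for all $m\ge10$.

**Sporadic groups and the Tits group.** Here $o\le2$ and $k\le194$, so (3) gives $|T|<1.3\cdot10^8$. The groups in this range have $k\le24$, so $|T|<16\cdot27^3$. This leaves $M_{11}$, $M_{12}$ and $J_1$. The last two have $k=15$ and order greater than $16\cdot18^3=93312$.

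**Lie type, other than Suzuki and Ree groups.** Let $T$ be defined over $\mathbb F_q$, with $q=p^f$. Let the ambient algebraic group have rank $r$ and $\nu$ positive roots, and let $d\le q+1$ be the order of the group of outer diagonal automorphisms. Then $|T|<q^{2\nu+r}/d$ and $o=dfh$, where $h\le6$ for ambient type $D_4$ and $h\le2$ otherwise.

Fulman and Guralnick [FG, Corollary 1.2] prove $k\le15.2q^r$. So $k+8\le16q^r$ when $q^r\ge10$. The groups under consideration with $q^r<10$ have $k\le30$ and satisfy the same bound. Applying (4) to the Steinberg character, of degree $q^\nu$, gives
$$q^{2(\nu-r)}<256\,df^2h^2 .$$
We check each ambient type, using $f\le q/2$ in the last two.

- For $B_2$, we get $q^4<512f^2$ if $q$ is odd and $q^4<1024f^2$ if $q$ is even. So $q\in\{3,4,8\}$.
- For $A_3$, we get $q^6<1024df^2$ with $d=(4,q\mp1)$. So $q\le3$.
- For $G_2$, we get $q^8<1024f^2$, which fails for $q\ge3$.
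- For $D_4$, we get $q^{14}<2304(q+1)$, which always fails.
- In all other types $\nu-r\ge6$, and we get $q^{10}<256(q+1)$, which always fails.

All surviving groups are in the table.

**Suzuki and Ree groups.** The groups ${}^2B_2(q)$, ${}^2G_2(q)$ and ${}^2F_4(q)$ have $o=f$. Their class numbers are $q+3$, $q+8$ and $q^2+4q+17$. Their Steinberg characters make the left side of (4) exceed $q^3$, $q^5$ and $q^{22}$ respectively. Among the simple groups only ${}^2B_2(8)$ survives, and it is in the table.

### 3.2 $L_3(q)$ and $U_3(q)$, with $q=p^f\ge3$

Put $\epsilon=1$ in the linear case and $\epsilon=-1$ in the unitary case. Let $d=(3,q-\epsilon)$, so that $o=2df$. By [SF], $T$ has irreducible characters of the three distinct degrees
$$q^3,\qquad q^3-\epsilon,\qquad(q-\epsilon)(q^2-1),$$
and the last is non-real. The order of $T$ is the product of the pairwise coprime numbers $q^3$, $(q^2+\epsilon q+1)/d$ and $(q-\epsilon)(q^2-1)$. So (2) gives $g(\theta)=d(q-\epsilon)$.

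Every element of $T$ is inverted by an automorphism, namely inverse transpose followed by a suitable inner-diagonal automorphism. So a non-real character is not $\operatorname{Aut}T$-invariant, and $|X_\theta|\le o/2$. Now (1) gives $q-\epsilon\le2f$, which leaves $L_3(3)$ and $L_3(4)$.

For $L_3(3)$, take $\theta=(16,27,39)$. Then $g(\theta)=3$, while $X_\theta=1$ because the first character is non-real.

For $L_3(4)$, take $\theta=(45,63,64)$, so that $g(\theta)=9$. The graph automorphism swaps the two characters of degree 45 and fixes the two of degree 63. The field automorphism does the opposite. So $|X_\theta|=12/4=3$. Both cases contradict (1).

### 3.3 $L_2(q)$, with $q\in\{7,8\}$ or $q\ge11$

For a character $\beta$ of $\mathbb F_q^\times$, let $V_\beta$ be the space of functions $F$ on $\mathbb F_q^2\setminus\{0\}$ with $F(tv)=\beta(t)^2F(v)$. The group $PGL_2(q)$ acts by $(gF)(v)=\beta(\det g)F(g^{-1}v)$. This is the principal series. If $\beta^4\ne1$, then $V_\beta$ is irreducible on $T$, and it is $T$-isomorphic to $V_{\beta'}$ exactly when $\beta'^2=\beta^{\pm2}$.

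As a $PGL_2(q)$-module, such a $V_\beta$ has a real character. Its fixed space under a cyclic subgroup of order $q+1$ is one-dimensional. So it is realisable over $\mathbb R$.

Let $\alpha$ be a faithful character of $\mathbb F_q^\times$, except that for $q=7$ we take $\alpha$ of order 3. Put $\theta=(V_\alpha,V_\alpha,V_{\alpha^{-2}})$. The entries are irreducible on $T$, and the third differs from the first two unless $q=7$.

No non-trivial field automorphism fixes $V_\alpha|_T$. Indeed, that would require $q-1\mid2(p^i\pm1)$ with $0<i<f$, which forces $q\in\{4,9\}$. So the linear intertwiners are generated by scalars, $PGL_2(q)$, and permutations of equal entries.

View $V_\theta$ as a space of functions of three vectors, and write $[u,v]$ for the determinant. Define
$$F_1(u,v,w)=\alpha\!\left(\frac{[u,v]^4}{[u,w]^2[v,w]^2}\right),\qquad F_2(sx,tx,rx)=\alpha(s^2t^2r^{-4}),$$
where $F_1$ is supported on pairwise independent triples and $F_2$ on collinear triples. Both lie in $V_\theta$, are $PGL_2(q)$-invariant, and are symmetric in the first two variables. When $\alpha^3=1$, both are fully symmetric.

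Thus the space fixed by $PGL_2(q)$ and by the permutations of equal entries has dimension at least 2. The real structure preserves it. So $\theta$ is bad, a contradiction.

### 3.4 $A_5$ and $A_6$: necessity

Suppose $G$ is stratifiable. Then so is $D_n(T)$, and Lemma 2 and §3.1–3.3 give $T\cong A_5$ or $A_6$.

For $A_5$, the tuple $(3,4,5,5)$ has $g=5$ by (2), and its stabiliser in $\operatorname{Out}T\times S_4$ has order 2. For $A_6$, the tuple $(5,8,9,10)$ has $g=10$ and stabiliser of order at most 4. So (1) and Lemma 2 give $n=3$.

All irreducible modules of $A_5$ and $A_6$ are real, so linear intertwiners can be chosen real. By the two-vector test, $X_\theta$ cannot act by scalars on a two-dimensional subspace of the real form of $M_\theta$. For $T=A_m$, let $\sigma\in\operatorname{Out}T$ be the class of an odd permutation. Let $\tau=(12)\in S_3$.

**The case $A_5$.** The character table of $S_5$ gives
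$$\operatorname{Sym}^2[3,2]=[5]+[4,1]+[3,2]+[2^2,1],\qquad\Lambda^2[3,2]=[3,1^2]+[2,1^3].$$
So $M_{(5,5,5)}$ and $M_{(5,5,4)}$ are two-dimensional. The group $S_3$ acts trivially on the first, and $\sigma\tau$ acts as a scalar on the second.

Suppose $\sigma\notin X$. Then either $X\le S_3$ or, after renumbering the coordinates, $X\cap\langle\sigma,\tau\rangle=\langle\sigma\tau\rangle$. In each case one of the two tuples is bad.

**The case $A_6$.** Here $\operatorname{Out}T=\langle\sigma,\delta\rangle\cong C_2^2$, where $\delta$ comes from $PGL_2(9)$. A character of degree 8 has stabiliser $\langle\delta\rangle$, and one of degree 5 has stabiliser $\langle\sigma\rangle$. By (2), $g(8,9,10)=2$, so $\delta\in X$.

Suppose $\sigma\notin X$. The character table of $S_6$ gives
$$\operatorname{Sym}^2[4,1^2]=[6]+[5,1]+[2,1^4]+[3^2]+[2^3]+2[4,2]+[3,2,1],$$
$$\Lambda^2[4,1^2]=[2^2,1^2]+[4,1^2]+[3,1^3]+[3,2,1].$$
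So $M_{(10,10,5)}$ is two-dimensional and $\tau$ acts trivially on it. This forces $\sigma\tau\in X$.

For $\theta=(10,10,9)$ we now have $X_\theta=\langle\delta,\sigma\tau\rangle$. The space $M_\theta$ is three-dimensional, and $\sigma\tau$ acts on it as a scalar. The element $\delta$ acts by a real operator with non-zero scalar square. Since the dimension is 3, this operator has a real eigenspace of dimension at least 2. So $\theta$ is bad.

In both cases, $\operatorname{Out}T\le X$.

### 3.5 $A_5$ and $A_6$: sufficiency

Every double coset of $\Delta$ in $T^3$ contains an element $(a,b,1)$, and pairing of orbitals corresponds to inversion. So it suffices to show that any $a,b\in L_2(q)$, for $q\in\{4,9\}$, are inverted by a common automorphism.

Lift them to $A,B\in SL_2(q)$ and put $C=AB-BA$. The matrices $C$, $CA$ and $CB$ have trace zero. Taking adjugates gives the classical identities $CA=A^{-1}C$ and $CB=B^{-1}C$.

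If $C$ is invertible, we are done. If $C$ has rank one, its kernel is a common invariant line. If $C=0$, either there is a common invariant line, or $a$ and $b$ lie in a non-split torus, which is inverted in its normaliser.

We may therefore assume that $a$ and $b$ are affine maps $z\mapsto\lambda z+\mu$ with $\lambda$ a square. If both are translations, then $z\mapsto-z$ inverts them.

Otherwise, let $z\mapsto\bar z$ be the field automorphism of order 2. For $q\in\{4,9\}$, every non-zero square satisfies $\bar\lambda=\lambda^{-1}$. Assume that $a$ is not a translation. After an affine change of coordinate, $a$ fixes $0$, and $b$ either fixes $0$ or $1$, or is a translation with $\bar\mu=-\mu$. Then $z\mapsto\bar z$ inverts both. This proves Theorem A. ∎

## 4. Proof of Theorem B

Part 1 follows from Theorem A and Lemma 2. For part 2, assume in §4.1–4.2 that $T$ is non-abelian and $D_6(T)$ is stratifiable. Then $T$ is solvable and has no bad tuple of length at most 6.

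### 4.1 $T$ is nilpotent

Suppose not. Factoring out the core of a non-normal maximal subgroup gives a quotient $A\rtimes H$. Here $A$ is elementary abelian and is the unique minimal normal subgroup, $H\ne1$ acts faithfully and irreducibly, and all complements to $A$ are conjugate.

Write the dual group $\hat A$ additively. For $0\ne x\in\hat A$, let $V_x$ have basis $\{e_y:y\in Hx\}$, with $ae_y=y(a)e_y$ and $he_y=e_{hy}$. This is a faithful irreducible module of $A\rtimes H$.

An automorphism of $T$ giving an intertwiner for a tuple of these modules preserves their common kernel. Modulo inner automorphisms, it normalises $H$. So, up to $\Delta$ and scalars, every intertwiner permutes the basis tensors $e_{y_1}\otimes\dots\otimes e_{y_n}$. It does so by reordering the labels and applying one automorphism of $\hat A$ to all of them. Complex conjugation contributes $y\mapsto-y$.

These permutations include the action of $H$. The sum over any orbit of basis tensors with $\sum y_i=0$ therefore lies in $M_\theta$. By the two-vector test, it suffices to find two such orbits.

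- If some $y\in Hx$ differs from $\pm x$, take $\theta=(V_x,V_{-x},V_x,V_{-x})$. The labels $(x,-x,x,-x)$ and $(x,-x,y,-y)$ have different numbers of distinct entries.
- Otherwise $Hx=\{x,-x\}$ with $x\ne-x$. Take $\theta=(V_x,V_x,V_x,V_x,V_{2x},V_{2x})$. Of the labels $(x,-x,x,-x,2x,-2x)$ and $(x,x,x,x,-2x,-2x)$, only the first is stable under negation as a multiset.

In both cases $\theta$ is bad, a contradiction.

### 4.2 $T\cong Q_8\times C_2^m$

For an irreducible module $V$, a *normalising operator* is a unitary or antiunitary operator $U$ that normalises the image of $T$.

Suppose $V\not\cong\bar V$. Let $\theta$ consist of $t$ copies of $V$, $t$ copies of $\bar V$, and possibly two copies of a linear character $\lambda$ of order 2 that is trivial on $\ker V$. Then $M_\theta=\operatorname{End}_T(V^{\otimes t})$. Up to scalars, the intertwiners are composites of

- taking adjoints,
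- left and right multiplication by permutations of the factors, and
- conjugation by $U^{\otimes t}$, for normalising operators $U$ that preserve $\lambda$ if it is present.

Let $\Pi$ be the projection onto $\operatorname{Sym}^tV$. By the two-vector test, $\theta$ is bad if some self-adjoint $R$ commutes with all these $U^{\otimes t}$ and $\Pi R\Pi\notin\mathbb C\Pi$.

**(a) $T$ has no non-abelian quotient $P$ of odd order.** Otherwise let $V$ be an irreducible $P$-module of dimension $d>1$. Then $V\not\cong\bar V$. Take $t=3$ and
$$R=\sum_{g\in P}g\otimes g\otimes g^{-2}.$$
This is self-adjoint and commutes with each $U^{\otimes3}$. For a unit vector $v$, put $\phi(g)=\langle gv,v\rangle$. Then
$$\langle Rv^{\otimes3},v^{\otimes3}\rangle=\sum_g\phi(g)^2\phi(g^{-2}).$$
Since $P$ is nilpotent, $V$ is induced from a linear character. If $v$ spans the inducing line, the sum equals $|P|/d$.

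Now choose $g$ non-scalar on $V$, so that $g^2$ is also non-scalar. Choose $v$ with $\phi(g)\ne0$ that is not an eigenvector of $g^2$. The sum then has absolute value strictly less than $\sum_h|\phi(h)|^2=|P|/d$. So $\Pi R\Pi\notin\mathbb C\Pi$, and $\theta$ is bad.

**(b) If $V$ is irreducible and $V\lambda\cong V$ for a linear character $\lambda$ of order 2, then $V\cong\bar V$.** There is a non-scalar self-adjoint involution $s$, unique up to sign, with $gsg^{-1}=\lambda(g)s$ for all $g$. So $UsU^{-1}=\pm s$ whenever $U$ preserves $\lambda$. If $V\not\cong\bar V$, take $t=2$ and $R=s\otimes s$. This has both eigenvalues $\pm1$ on $\operatorname{Sym}^2V$, so $(V,V,\bar V,\bar V,\lambda,\lambda)$ is bad.

**(c) If $P$ is a non-abelian quotient of $T$ whose proper quotients are all abelian, then $P\cong Q_8$.** By (a), $P$ is a 2-group. Its centre is cyclic and $|P'|=2$. If $P\not\cong Q_8$, it therefore contains a non-central involution $u$. Let $V$ be a faithful irreducible $P$-module, and put $\lambda(g)=[g,u]=\pm1$. By (b), $V$ is self-dual.

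Let $b\in V\otimes V$ be a non-zero invariant tensor, and write $b_g=(g\otimes1)b$. Since $u^2=1$, the tensors $b$ and $b_u$ are both symmetric or both alternating. They are not proportional.

Take $\theta=(V,V,V,V,\lambda,\lambda)$. Its intertwiners are generated by scalars, $S_4$, and operators $U^{\otimes4}$ with $U$ normalising and $UuU^{-1}=\pm u$. Each such $U^{\otimes4}$ multiplies $v=b\otimes b$ and $w=b_u\otimes b_u$ by a common scalar.

If $b$ is symmetric, let $c$ be the Young symmetriser of shape $(4)$. If $b$ is alternating, let $c$ be the Young symmetriser that first antisymmetrises in $\{1,2\}$ and $\{3,4\}$ and then symmetrises in $\{1,3\}$ and $\{2,4\}$. Regard tensors as forms on $V^*$. Up to a non-zero factor, $cv$ and $cw$ give the polynomials $b(x,x)^2$ and $b_u(x,x)^2$ in the first case, and $b(x,y)^2$ and $b_u(x,y)^2$ in the second. So they are independent.

For real $t$, the subspace $\mathbb C[S_4]\,c(v+tw)$ is invariant. It meets $cM_\theta$ in the line $\mathbb C\,c(v+tw)$. These subspaces are therefore distinct, and $\theta$ is bad. This proves (c).

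**(d) Conclusion.** Let $V$ be the two-dimensional module of a quotient $Q_8$, and let $\kappa$ be any linear character of $T$. By (b), $V\kappa$ is self-dual. If $\kappa^2\ne1$, then $V\kappa$ has non-trivial determinant, so it is orthogonal. Its image is then dihedral of order 8, contrary to (c). Hence $T/T'$ is an elementary abelian 2-group, and $T$ is a 2-group.

Let $S$ be a quotient of $T$ with $|S'|=2$. By (c), $S/K\cong Q_8$ for some $K$, and $K\cap S'=1$. Taking the preimage of a complement to $KS'/S'$ in $S/S'$ gives $S\cong Q_8\times K$, with $K$ elementary abelian.

It remains to exclude $|T'|>2$. Pass to a quotient with $|T'|=4$, and let $L<T'$ be any central subgroup of order 2. By the previous paragraph, three quarters of the elements $g\in T$ satisfy $g^2\in T'\setminus L$. These elements generate $T$, and each centralises $T'=\langle g^2,L\rangle$. So $T'$ is central.

Then $[g,h]^2=[g^2,h]=1$ for all $g,h$, so $T'\cong C_2^2$ and there are three choices of $L$. A square lies outside at most two of them. This gives $3\cdot\frac34\le2$, a contradiction.

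### 4.3 Eight and nine factors

Let $T=Q_8\times E$ with $E$ elementary abelian. Let $V$ be the two-dimensional module of $Q_8$, and let $\lambda_i,\lambda_j$ be the linear characters of $Q_8$ with kernels $\langle i\rangle,\langle j\rangle$. In the notation of (c), $b$ is alternating and $b_i,b_j,b_k$ are symmetric.

Suppose $\kappa$ is a non-trivial character of $E$, and take
$$\theta=(V,V,V\kappa,V\kappa,\kappa,\kappa,\lambda_i,\lambda_i).$$
No automorphism swaps $\kappa$ and $\lambda_i$, because only $\lambda_i$ is trivial on the centre. Realise $V\kappa$ on the space $V$. The intertwiners are then composites of scalars, elements of $S_2\wr S_2$, and operators $U^{\otimes4}$, where $U$ normalises $Q_8$ and $UiU^{-1}=\pm i$. The two-vector test applies to $b_i\otimes b_i$ and $b_j\otimes b_j+b_k\otimes b_k$. So $D_8(T)$ is not stratifiable when $E\ne1$.

For $T=Q_8$, let $\theta$ consist of six copies of $V$ followed by $\lambda_i,\lambda_i,\lambda_j$. Then $X_\theta=S_6\times S_2$. The character of $\operatorname{Sym}^6V$ equals $7$ on the centre and $-1$ elsewhere, so it contains $\lambda_j$ twice. The sixth tensor power of the quaternionic structure of $V$ is an antilinear involution preserving this two-dimensional space. So $\theta$ is bad, and $D_9(Q_8)$ is not stratifiable.

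With Lemma 2, this proves necessity in part 2.

### 4.4 Sufficiency

The group $D_8(Q_8)$ is generously transitive by [ABC]. Let $T=Q_8\times E$ and $n\le7$.

Call a map $t\mapsto a\,\gamma(t^{-1})$, with $a\in T$ and $\gamma\in\operatorname{Aut}T$, a *reversal*. Orbitals of $D_n(T)$ correspond to $n$-element multisets in $T$, modulo translations and automorphisms, and pairing corresponds to inversion. So we must show that each such multiset is preserved by a reversal.

The holomorph of $Q_8$ consists of the 192 signed permutations of $1,i,j,k$ with determinant $1$. Inversion has determinant $-1$. Hence
$$(q,e)\mapsto\big(w(q),\,A(e)\phi(q)\big)\tag{5}$$
is a reversal whenever $w$ is a signed permutation of determinant $-1$, $A\in\operatorname{Aut}E$, and the four values of $\phi:Q_8/\{\pm1\}\to E$ have product $1$. The last condition says that $\phi$ is a constant times a homomorphism.

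Consider how the multiset meets the four cosets of $Z=\{\pm1\}\times E$.

*Some coset contains no point.* Multiply that coset by $-1$ and fix the rest.

*Two cosets contain one point each*, say $(q,e)$ and $(q',e')$. Let $w$ swap $q$ and $q'$ and fix the other axes. Take $A=1$, with $\phi=ee'$ on these two cosets and $\phi=1$ on the others.

*Otherwise the cosets contain $1,2,2,2$ points.* Write the points as $y_0$ and $y_l,y_l\delta_l$ for $l=1,2,3$, where $\delta_l\in Z$. If some subproduct of the $\delta_l$ equals $-1$, multiply each corresponding coset by its $\delta_l$. This is a map of the form (5).

If there is no such subproduct, choose the complement $E$ in $Z$ so that it contains all the $\delta_l$. Write $y_l=(q_l,e_l)$ and $s=e_0e_1e_2e_3$. After replacing some $y_l$ by $y_l\delta_l$, either $s=1$ or $s\notin\langle\delta_1,\delta_2,\delta_3\rangle$.

The relations among the $\delta_l$ form a subspace of $\mathbb F_2^3$. Every such subspace is invariant under some transposition $\pi$ of $\{1,2,3\}$: this is clear for lines and follows for planes by duality. So some $A\in\operatorname{Aut}E$ fixes $s$ and sends each $\delta_l$ to $\delta_{\pi l}$. Put $\pi0=0$, $w(q_l)=q_{\pi l}$ and $\phi(q_l)=e_{\pi l}A(e_l)$. The values of $\phi$ have product $sA(s)=1$, and (5) preserves the multiset. This proves Theorem B. ∎

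## 5. Proof of Theorem C

Write $\mathbb S_\mu$ for the Schur functor. By Lemma 1 and Schur–Weyl duality, $(T\wr S_n,\Delta\times S_n)$ is a Gelfand pair if and only if
$$\dim\big(\mathbb S_{\mu_1}V_1\otimes\dots\otimes\mathbb S_{\mu_r}V_r\big)^T\le1\tag{$C_n$}$$
for all pairwise non-isomorphic irreducibles $V_i$ and all partitions with $\sum|\mu_i|\le n$. Shorter tuples are allowed because we can append trivial modules. The condition passes to quotients of $T$.

### 5.1 Consequences of $(C_4)$

Let $V$ be an irreducible of maximal dimension $d\ge2$. If $V\not\cong\bar V$, then $(C_4)$ applied to $\operatorname{Sym}^2V\otimes\operatorname{Sym}^2\bar V$ makes $\operatorname{Sym}^2V$ irreducible, contradicting maximality. So $V$ is self-dual, and $\operatorname{Sym}^2V$ and $\Lambda^2V$ are real modules. We have
$$\operatorname{Sym}^2\operatorname{Sym}^2=\mathbb S_{(4)}+\mathbb S_{(2,2)},\qquad\operatorname{Sym}^2\Lambda^2=\mathbb S_{(2,2)}+\mathbb S_{(1^4)}.$$
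So each of these two real modules has at most two irreducible summands.

One of them is $1\oplus U$, where $U$ is zero or irreducible over $\mathbb R$. Thus $\dim U\le2d$, and $\dim U\le d$ if $\dim U$ is odd. If $V$ is orthogonal, then $\dim U=\binom{d+1}2-1$. If $V$ is symplectic, then $d$ is even and $\dim U=\binom d2-1$. Both cases force $d=2$. Hence every non-linear irreducible $V$ is two-dimensional and self-dual.

Any linear constituent $\lambda$ of $V\otimes V$ satisfies $V\lambda\cong V$, so $\lambda^2=1$. The module $\operatorname{Sym}^2V$ is reducible, but it cannot be a sum of three real lines. Therefore
$$V\otimes V=1+\varepsilon+W,\tag{6}$$
with $\varepsilon$ linear of order 2 and $W$ irreducible of dimension 2. In particular, $V\lambda\cong V$ exactly when $\lambda\in\{1,\varepsilon\}$.

If $\lambda\ne\varepsilon$ had order 2, then $\operatorname{Sym}^2V\otimes\operatorname{Sym}^2(V\lambda)$ would violate $(C_4)$. So $\varepsilon$ is the unique linear character of order 2. Every $V\lambda$ is self-dual, so $\lambda^2\in\{1,\varepsilon\}$ for every linear $\lambda$. Hence $T/T'$ is cyclic of order 2 or 4.

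Every non-linear irreducible is induced from a linear character of $A=\ker\varepsilon$, so $A$ is abelian. Fix $t\notin A$, and let $\alpha\in\hat A$ satisfy $\alpha^t\ne\alpha$. Self-duality of $V=\operatorname{Ind}_A^T\alpha$ gives $\alpha^{-1}\in\{\alpha,\alpha^t\}$. If $\alpha^2=1$, all $A$-constituents of $V\otimes V$ are $t$-invariant, contrary to (6).

So $t$ fixes or inverts each element of $\hat A$. A group is not the union of two proper subgroups, so $t$ inverts $A$. Consequently $T'=A^2$ and $t^4=1$.

If $|T:T'|=2$, then $|A|$ is odd and $T=A\rtimes C_2$.

If $T/T'\cong C_4$, then $t^2$ generates the Sylow 2-subgroup of $A$. So $T=B\rtimes C_4$ with $|B|$ odd. Let $\lambda$ be a linear character of order 4. If $|B|>3$, the quotient $B\rtimes C_2$ has two distinct two-dimensional irreducibles $W_1,W_2$. The four modules $W_1,W_1\lambda,W_2,W_2\lambda$ are distinct. Their tensor product contains $(1+\varepsilon)^2\varepsilon$, which has two invariants. So $|B|=3$.

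### 5.2 The surviving groups

Let $T=A\rtimes C_2$ as in part 1. After a translation, a five-element multiset in $T$ has at most two points in $A$. Since $|A|$ is odd, some map $x\mapsto cx^{-1}c$ with $c\in A$ preserves these points as a multiset. This map fixes $T\setminus A$ pointwise. So $T\wr S_5$ acts generously transitively, and $(C_5)$ holds. By §4.1, $(C_6)$ fails. Thus $N(T)=6$.

Let $T=C_3\rtimes C_4$. Its non-linear irreducibles are the two-dimensional module $W$ of the quotient $S_3$, and $V=W\lambda$, where $\lambda^2=\varepsilon$. Products of two irreducibles are multiplicity-free, so a 4-tuple with a linear entry has at most one invariant. Among the other 4-tuples, the action of the centre leaves only those with an even number of entries $V$.

The tuples $(W,W,W,W)$ and $(V,V,V,V)$ reduce to the case $T=S_3$. For $(V,V,W,W)$, use $\operatorname{Sym}^2W=1+W$ and $\Lambda^2W=\varepsilon$. Each product of two of these contains $\varepsilon$ at most once. So $(C_4)$ holds.

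However, $\operatorname{Sym}^2V\otimes\operatorname{Sym}^2W\otimes\varepsilon=(1+W)^2$ has two invariants. Thus $N(T)=5$. This proves parts 1 and 2 and the bound $N(T)\le6$.

### 5.3 Non-solvable groups

Suppose $T$ is non-solvable and satisfies $(C_3)$. After passing to a quotient, $T$ has a non-abelian minimal normal subgroup. Let $S$ be one of its simple factors. By Theorem B, $S\cong A_5$ or $A_6$. Put $T_1=N_T(S)$ and $A=T_1/C_T(S)$, so that $S\le A\le\operatorname{Aut}S$.

For a faithful irreducible $A$-module $V$, put $\tilde V=\operatorname{Ind}_{T_1}^TV$. The group $S$ has no non-zero fixed vector in $V$ and acts trivially on the other translates of $V$. So $\tilde V$ is irreducible and determines $V$.

The map $v\mapsto\sum_{g\in T/T_1}gv$ embeds $(V_1\otimes V_2\otimes V_3)^A$ in $(\tilde V_1\otimes\tilde V_2\otimes\tilde V_3)^T$. It commutes with permutations of equal factors. So it suffices to violate $(C_3)$ with faithful $A$-modules. We use the computations of §3.4.

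- For $A_5$, the module $\operatorname{Sym}^3(5)$ has two invariants.
- For $S_5$, the module $\operatorname{Sym}^2[3,1^2]$ contains $[3,2]$ twice, as in [PRS].
- For $A_6$, $S_6$ and $M_{10}$, take $\operatorname{Ind}_S^A8$ and extensions of $9$ and $10$. These are distinct irreducibles, and their product has $g(8,9,10)=2$ invariants.
- For $PGL_2(9)$, let $V$ extend $10$ and let $W=\operatorname{Ind}_S^A5$. These are distinct irreducibles, and $\operatorname{Sym}^2V\otimes W$ has two invariants.
- For $\operatorname{Aut}A_6$, the outer automorphism of $S_6$ fixes $[3,2,1]$ and $[4,2]$ and moves $[4,1^2]$. Extend the first two and induce the third. This gives distinct irreducibles, whose product has two invariants by Frobenius reciprocity and the case $S_6$.

So $(C_3)$ fails, and $N(T)=3$. ∎
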